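\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\cD{\mathcal D}
\newcommand\cZ{\mathcal Z}
\newcommand\oM{\overline M}
\newcommand\eps{\epsilon}
\newcommand\tor{^{\rm tor}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dens{dens}
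\DeclareMathOperator\dlog{dlog}

\title{Kappa classes of hyperplane arrangements and Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We compute all kappa classes on the main component of the KSBA
  moduli space of weighted hyperplane arrangements, for every
  dimension, number of hyperplanes and weight. Seven lines of weight
  $\frac12$ give Alexeev's formulas for Campedelli surfaces. We also
  compute the kappa classes for Burniat surfaces of all degrees
  $3\le K^2\le 6$, and correct the value of $\kappa_2$ in the one case
  treated before.
\end{abstract}

\maketitle

\section{Introduction}

Kappa classes were carried over from moduli of curves to moduli of
KSBA-stable pairs by Alexeev \cite{Ale25}. Apart from products of
curves, he computed them in two cases: non-nodal Burniat surfaces of
degree $4$, and Campedelli surfaces. The second case is the moduli space
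of seven lines of weight $\frac12$ in $\bP^2$. The general theory was
then developed in \cite{Ale26}, which also treats a series of
Calabi-Yau examples, and Han \cite{Han26} computed the kappa classes of
stable toric pairs.

The Campedelli computation depends on a special circumstance: the plane
never degenerates. The KSBA space is a smooth GIT quotient and the
universal family is a $\bP^2$-bundle. For $n$ hyperplanes in $\bP^d$
with weights $b=(b_j)$ this is exceptional. In general the fibers are
reducible, and the boundary strata are as complicated as realization
spaces of matroids \cite{Laf03}.

Here we remove this restriction. Let $\oM_b$ be the normalized main
component of the moduli space of weighted hyperplane arrangements
\cite{Ale08}. For all $d$, $n$ and $b$ we prove the following.
\begin{enumerate}
\item The degree of the top kappa class is an asymptotic Kostka number
  (Corollary~\ref{cor:top}).
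\item There is a closed formula for the pushforward of every $\kappa_l$
  to the Chow ring of a GIT quotient $(\bP^d)^n/\!/\SL(d+1)$
  (Theorem~\ref{thm:git}). It is the Campedelli formula with a cutoff
  function inserted. It also gives all the numbers $\kappa_i\kappa_j$
  (Corollary~\ref{cor:pairs}).
\item The class $\kappa_l\in A^l(\oM_b)$ itself is an explicit piecewise
  polynomial on the secondary fan of the hypersimplex
  (Theorem~\ref{thm:pp}).
\end{enumerate}
In Theorem~\ref{thm:burniat} we find all kappa classes for the five
families of Burniat surfaces with $3\le K^2\le6$. In the non-nodal
degree $4$ case the answer is $\kappa_2=\frac{15}4$. The value
$\frac{47}4$ stated in \cite{Ale25} contradicts the Hodge index theorem,
see Remark~\ref{rem:47}.

For $b=(1,\dots,1)$ the description of the log canonical class that we
start from goes back to Kapranov \cite{Kap93} and Hacking, Keel and
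Tevelev \cite{HKT06}, and intersection theory for six lines was studied
by Schock \cite{Sch20}. For general $b$, the quotient $Q_b$ used below
was introduced in \cite{Ale08} to construct the stable fibers. The
proof of Theorem~\ref{thm:git} uses Brion's degenerations of the
diagonal \cite{Bri03}; compare \cite{LPST20} for the classes of
individual orbit closures in $(\bP^d)^n$.

We do not obtain a closed formula for the degree of a monomial in three
or more kappa classes. Theorem~\ref{thm:pp} determines such a monomial
as a class, but evaluating it requires the tropical Grassmannian.

The ground field is $\bC$, and Chow groups have rational coefficients.

\section{Generalities on kappa classes}
\label{sec:gen}

Let $f\colon(\cY,\cD)\to S$ be a family of stable pairs of dimension
$d$. The $\bQ$-line bundle $L=K_{\cY/S}+\cD$ commutes with base change,
and
\[
  \kappa_l=f_*L^{d+l}\in A^l(S)
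\]
is a class in the operational Chow ring \cite{Ale26}. It is determined
by its pullback to any resolution of $S$.

We use two standard facts from \cite[Ch.~2 and 4]{Kol23}. First, if
$(S,0)$ is a smooth curve and the general fiber is normal, then the
special fiber is slc if and only if $(\cY,\cD+\cY_0)$ is lc near it.
Second, suppose that $S$ is smooth, $f$ is projective and locally stable
with klt general fiber, and $L$ is relatively nef and big. Then the
relative canonical model is a stable family. The contraction to it is
crepant, so its kappa classes are again $f_*L^{d+l}$.

Write $h_i$ for the complete symmetric polynomials. Let $Z\subset\cY$ be
regularly embedded of codimension $q$, and let
$\delta=(\delta_1,\dots,\delta_q)$ be the Chern roots of its conormal
bundle. If $\beta$ is the blowup of $Z$, with exceptional divisor $E$,
then by \cite[Cor.~4.2.2]{Ful98}
\begin{equation}\label{eq:blowup}
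  \beta_*(\beta^*A-aE)^k=A^k-\sum_{j=q}^k\binom kj a^jA^{k-j}
  h_{j-q}(\delta)\cap[Z].
\end{equation}

\section{Hyperplane arrangements}
\label{sec:arr}

Let $V$ be a vector space of dimension $r=d+1\ge2$, and put
\[
  G=\SL(V),\qquad X=\bP(V)^n,\qquad P=\bP(V^*),
\]
where $\bP$ denotes the space of lines. A point
$\ell=(\ell_1,\dots,\ell_n)\in X$ is an arrangement of hyperplanes
$B_j\subset P$. Fix rational weights $0<b_j\le1$ with
\[
  c=b_1+\dots+b_n-r>0,
\]
and write $b_J=\sum_{j\in J}b_j$. We call $b$ \emph{generic} if no $b_J$
lies in $\{1,\dots,d\}$. The letter $I$ denotes an $r$-element subset of
$\{1,\dots,n\}$, and $e_I\in\bR^n$ is its indicator vector.

The moduli space $M^\circ$ of arrangements in general position has
dimension $N=d(n-r-1)$. Let $\oM_b$ be the normalization of its closure
in the moduli space of \cite[Thm.~1.1]{Ale08}. It carries a stable
family extending that of the pairs $(P,\sum b_jB_j)$. Over $M^\circ$ we
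make $\ell_1,\dots,\ell_{r+1}$ the standard frame and make the first
coordinate of the other $\ell_j$ equal to $1$. The determinants
$[I]=\det(\ell_i)_{i\in I}$ are then invertible functions on $M^\circ$.

\subsection{The log canonical class}

Let $z_j$ and $h$ be the hyperplane classes on the factors of
$X\times P$. Define
\[
  Q_b=(X\times P)/\!/G=\Proj\bigoplus_m R_m,\qquad
  R_m=H^0\big(X\times P,\cO(mb_1,\dots,mb_n;mc)\big)^G,
\]
with the $\bQ$-polarization $\cO(1)=\sum b_jz_j+ch$. By the
Hilbert-Mumford criterion, $(\ell,x)$ is stable if and only if, for
every subspace $W\subset V$ of dimension $0<k<r$ and
$J=\{j\mid \ell_j\in W\}$,
\begin{equation}\label{eq:stab}
  b_J<k\ \text{ if } x|_W=0,\qquad b_J<k+c\ \text{ otherwise}.
\end{equation}
So a general point is stable and $\dim Q_b=N+d$. For generic $b$ every
semistable point is stable.

The construction of \cite{Ale08} describes $L$ on the fibers in terms of
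$Q_b$. Kappa classes change when $L$ is twisted by a line bundle from
the base, so we need the following statement on the total space.

\begin{theorem}\label{thm:L}
  Let $\cY\to S$ be a stable family over a normal variety which, over a
  dense open subset, is pulled back from $M^\circ$. Then
  $(\ell,x)\mapsto[\ell,x]$ extends to a morphism
  $\varphi\colon\cY\to Q_b$, and $L=\varphi^*\cO(1)$.
\end{theorem}

\begin{proof}
  For $I=\{i_0,\dots,i_d\}$ consider the relative form
  \[
    \omega_I=\dlog\frac{\ell_{i_1}}{\ell_{i_0}}\wedge\dots\wedge
    \dlog\frac{\ell_{i_d}}{\ell_{i_0}}
    =\pm\frac{[I]\,\Omega}{\prod_{i\in I}\ell_i},
  \]
  where $\Omega$ generates $\omega_P(r)$. Let $U$ be the polytope of
  vectors $u=(u_I)\ge0$ with $\sum u_I=1$ and
  $\bar u:=\sum u_Ie_I\le b$. Choose $m$ so that $mb$ and the vertices
  of $mU$ are integral, $mL$ is Cartier, and $R_m$ embeds $Q_b$. For
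  $u\in U$ with $mu$ integral, put
  \[
    \omega^u=\prod_I\omega_I^{mu_I}
    =\pm\prod_I[I]^{mu_I}\prod_j\ell_j^{m(b_j-\bar u_j)}\cdot
    \frac{\Omega^m}{\prod_j\ell_j^{mb_j}}.
  \]
  By the first fundamental theorem of invariant theory, the products in
  front of the fraction span $R_m$. So it suffices to show that the
  $\omega^u$ are sections generating $\cO(mL)$.

  The variety $\cY$ is normal, so regularity can be checked along
  divisors. It is clear for horizontal divisors. At the generic point of
  a vertical divisor $f$ is smooth, and each $\ell_i/\ell_j$ is a unit
  times a rational function on $S$. Hence each $\omega_I$ is regular
  there.

  On an arrangement in general position a point lies on a set $J$ of at
  most $d$ hyperplanes. Since $b_J<r<\sum b_j$, the face
  $\{\bar u_j=b_j,\ j\in J\}$ of $U$ is nonempty. A vertex of this face
  gives a section that does not vanish at the point.

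  For the other fibers we may assume that $S$ is the germ of a smooth
  curve, with parameter $s$, whose generic point maps to $M^\circ$. On
  the generic fiber the $\omega^u$ define a finite map to a projective
  space. Let $\cY'\to S$ be the normalization of the closure of the
  image in the function field of $\cY$. It has the same generic fiber as
  $\cY$, and the $\omega^u$ generate an ample line bundle $A$ on it.
  After a finite base change $\cY'_0$ is reduced.

  \emph{Claim. At the generic point of each component $F$ of $\cY'_0$,
  some $\omega^u$ generates $\omega_{\cY'/S}^m$.}

  Rescale the $\ell_j$ by powers of $s$ so that their ratios are units
  along $F$. This does not change $\omega_I$. Let $w_I\ge0$ be the order
  of $\omega_I$ along $F$, and let $w=\min_U\sum u_Iw_I$. We must show
  that $w=0$. By linear programming duality there are $\nu_j\ge0$ such
  that
  \begin{equation}\label{eq:lp}
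    w=\min_I\Big(w_I+\sum_{j\in I}\nu_j\Big)-\sum_j\nu_jb_j,
  \end{equation}
  and such that every minimizing $u$ has $\bar u_j=b_j$ whenever
  $\nu_j>0$. Put $J=\{j\mid\nu_j=0\}$.

  The map from $F$ to projective space is finite, and it is given by the
  $\omega^u$ with $u$ minimizing. The ratio of two of these is a unit on
  $S$ times a monomial of degree zero in the $\ell_j$, $j\in J$. So the
  restrictions to $F$ of the $\ell_i/\ell_j$ with $i,j\in J$ generate a
  field of transcendence degree $d$. Choose $I\subset J$ for which the
  restrictions of the $\ell_{i_k}/\ell_{i_0}$ are algebraically
  independent. Then $\omega_I|_F\ne0$, so $w_I=0$, and \eqref{eq:lp}
  gives $w\le0$. This proves the claim.

  Let $\sigma$ be a section of $\cO(kmL)$. Since $(\cY,\cD+\cY_0)$ is
  lc, the form $\sigma\wedge(ds/s)^{km}$ has a pole of order at most
  $km$ along every divisor over $\cY$, in particular along $F$. Thus
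  $\sigma$ is regular along $F$ as a relative form, and by the claim it
  is a section of $A^k$. Conversely, a section of $A^k$ is integral over
  the $\cO_S$-algebra generated by the $\omega^u$, so by normality it is
  a section of $\cO(kmL)$. The two section rings coincide, and therefore
  $(\cY,\cO(mL))=(\cY',A)$.
\end{proof}

\begin{corollary}\label{cor:top}
  Let $\lambda=(1+c,1,\dots,1)\in\bQ^r$, and write $K_{\lambda,\mu}$ for
  the Kostka numbers. On $\oM_b$ one has
  \[
    \deg\kappa_N=(N+d)!\,\lim_{m}\frac{K_{m\lambda,mb}}{m^{N+d}},
  \]
  the limit being over sufficiently divisible $m$. For $b=(1,\dots,1)$
  this is the Pl\"ucker degree of $\Gr(d,n-1)$.
\end{corollary}

\begin{proof}
  For $S=\oM_b$ the map $\varphi$ is birational, so
  $\deg\kappa_N=\deg Q_b$. By Pieri's rule $\dim R_m=K_{m\lambda,mb}$.
  For $b=(1,\dots,1)$ the $\omega_I$ are the Pl\"ucker coordinates of
  the image of $(\ell_j/\ell_j(x))_j\colon V^*\to\bC^n$. This maps $\cY$
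  birationally onto the Grassmannian of $r$-planes containing
  $(1,\dots,1)$.
\end{proof}

For any variety $S$ birational to $M^\circ$, let
$\Gamma_S\subset S\times Q_b$ be the closure of the set of pairs
$(\ell,[\ell,x])$, and put
\[
  K_l(S)={\rm pr}_{S*}\big(\cO(1)^{d+l}\cap[\Gamma_S]\big).
\]
These cycles are compatible with proper birational pushforward. By
Theorem~\ref{thm:L}, $K_l(S)=\kappa_l\cap[S]$ whenever $S$ maps to
$\oM_b$.

The same definition with $X$ in place of $S$ gives an equivariant class
$K_l\in A^l_G(X)$. Let $M_a=X/\!/_aG$ be any nonempty GIT quotient without
strictly semistable points. Then $\PGL(V)$ acts freely on the stable
locus, and the image of $K_l$ in $A^l(M_a)$ is $K_l(M_a)$. This is the
pushforward of $\kappa_l$ from a common resolution of $\oM_b$ and $M_a$.

\begin{remark}\label{rem:generic}
  It is enough to treat generic weights. Every $b$ lies in the closure
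  of a chamber of generic weights $b'$. The variety $Q_{b'}$ depends
  only on the chamber, and there is a birational morphism
  $Q_{b'}\to Q_b$ under which $\cO(1)$ pulls back to $\sum b_jz_j+ch$.
  So $K_l$ and $K_l(S)$ are polynomial in $b$ on each closed chamber, in
  agreement with \cite{Ale26}.
\end{remark}

\subsection{Integration on quotients}

We recall two results. Let a torus $T$ act faithfully on a smooth
projective variety $Y$ with a linearized ample $\bQ$-line bundle $A$,
with no strictly semistable points. For $\gamma\in A^*_T(Y)$, the
function $E(t)=\int_Y\gamma e^A$ on the Lie algebra is the Laplace
transform $\int e^{\langle\theta,t\rangle}\mu(\theta)$ of a compactly
supported distribution $\mu$ on the character space. Near the origin,
$\mu$ is a polynomial times the lattice-normalized Lebesgue measure. We
denote the value of this polynomial at the origin by $\dens E$. The
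abelian case of the theorem of Jeffrey and Kirwan \cite{JK95} states that
\begin{equation}\label{eq:jk}
  \int_{Y/\!/T}\gamma e^A=\dens\int_Y\gamma e^A.
\end{equation}
Suppose next that $\PGL(r)$ acts on $Y$ with trivial generic stabilizer,
and that neither it nor its maximal torus $T$ has strictly semistable
points. Then by Martin's formula \cite{Mar00}, see also \cite{Mad14},
\begin{equation}\label{eq:martin}
  \int_{Y/\!/\PGL(r)}\gamma=\frac1{r!}\int_{Y/\!/T}\gamma
  \prod_{\text{roots}}\alpha .
\end{equation}

\subsection{Kappa classes in the Chow ring of a GIT quotient}

Let $\eps_0,\dots,\eps_d$ be the Chern roots of $V$, so that
$\sum\eps_i=0$. The ring $A^*_G(X)$ is generated by the $z_j$ and the
symmetric polynomials in the $\eps_i$, with the relations
$\prod_i(z_j+\eps_i)=0$. Put $\alpha_i=\eps_{i-1}-\eps_i$ and
\[
  D(\alpha)=\prod_{1\le i\le j\le d}(\alpha_i+\dots+\alpha_j),\qquad
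  p(\psi)=\sum_{w\in S_r}w\Big(\frac{\psi}{D(\alpha)}\Big),
\]
where $S_r$ permutes the $\eps_i$. For $0\le k\le d$ consider the simplex
\[
  \Delta_k(s)=\{y\in\bR^d\mid s\ge y_1\ge\dots\ge y_k\ge0,\
  y_{k+1}=\dots=y_d=0\}
\]
with the measure $dy_1\cdots dy_k$. For $k=0$ it is a point of mass $1$.

For $\Lambda\subset\{1,\dots,d\}$ let $\beta(\Lambda)$ be the number of
permutations in $S_r$ with descent set $\Lambda$. The cutoff function on
$\bR^d$ is
\[
  \chi(\xi)=(-1)^{|\Lambda|}\,\frac{\beta(\Lambda)}{r!},
  \qquad \Lambda=\{i\mid\xi_i>0\}.
\]
Finally, for $\theta\in\bR^d$ define
\begin{equation}\label{eq:F}
  F(\theta)=\sum_{k\in\{0,\dots,d\}^n}\
  \prod_{j=1}^n\prod_{i<k_j}(z_j+\eps_i)
  \int\chi(\xi)\,e^{\langle\xi,\alpha\rangle}\,dy^0dy^1\cdots dy^n,
\end{equation}
where $y^0\in\Delta_d(c)$, $y^j\in\Delta_{k_j}(b_j)$, and
\[
  \xi=\theta+y^1+\dots+y^n-y^0-(d,d-1,\dots,1).
\]

\begin{theorem}\label{thm:git}
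  For all $d$, $n$ and all generic $b$, the function $F$ is analytic
  near $\theta=0$, and in $A^*_G(X)$ one has
  \[
    \sum_{l\ge0}\frac{K_l}{(d+l)!}=
    p\Big(D(\partial_\theta)F(\theta)\big|_{\theta=0}\Big).
  \]
  For the remaining $b$, the class $K_l$ is the limit of these
  expressions.
\end{theorem}

\begin{proof}
  We use primes for a second copy of $V,G,X,P,\eps,\alpha$, and regard
  $Q_b$ as a quotient of $X'\times P'$. Let $Z\subset X\times X'$ be the
  closure of the set of pairs of projectively equivalent arrangements.
  The preimage of $\Gamma_X$ in $X\times(X'\times P')^{\rm s}$ is an
  open subset of $Z\times P'$. For generic $b$ the maximal torus of $G'$
  has no strictly semistable points, as we check below. We apply
  \eqref{eq:jk} and \eqref{eq:martin} to the second factor of
  $[Z]\in A_G^*(X)\otimes A^*_{G'}(X')$ and get
  \begin{equation}\label{eq:step1}
    \sum_l\frac{K_l}{(d+l)!}=\frac1{r!}\dens\Big(
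    D(\alpha')D(-\alpha')\int_{X'}[Z]\,e^{\sum b_jz'_j}
    \int_{P'}e^{ch'}\Big).
  \end{equation}

  Let $\overline G$ be the variety of complete collineations
  $g\colon V\to V'$, and let
  $W_1\subset\overline G\times\bP(V)\times\bP(V')$ be the closure of the
  union of the graphs of the isomorphisms $g$. By \cite{Bri03},
  $\overline G$ is the closure of the set of these graphs in the Hilbert
  scheme, so $W_1$ is flat over $\overline G$. Its $n$-th fiber power
  $W\subset\overline G\times X\times X'$ is flat with integral general
  fiber, hence integral. A general arrangement has no automorphisms, so
  $W\to Z$ is birational. The integral over $X'$ in \eqref{eq:step1} can
  therefore be computed by localization on $\overline G$.

  The maximal torus of $G\times G'$ has $r!^2$ fixed points on
  $\overline G$, permuted simply transitively by $S_r\times S_r$. One of
  them is the limit of ${\rm diag}(g_0,\dots,g_d)$ as all
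  $g_i/g_{i-1}\to0$. The tangent weights there are $\eps_i-\eps_j$ and
  $\eps'_j-\eps'_i$ for $i<j$, and $\alpha_i-\alpha'_i$. In coordinates
  $v_i$, $v_i'$ the graph has equations $v_iv'_j=(g_j/g_i)\,v_jv'_i$ for
  $i<j$. So the fiber of $W_1$ over this point is the reduced union
  \[
    \bigcup_{k=0}^d\ \{v_0=\dots=v_{k-1}=0\}\times
    \{v'_{k+1}=\dots=v'_d=0\}.
  \]
  Pushing $e^{b_jz_j'}$ from this fiber to $\bP(V)$ gives
  \[
    e^{-b_j\eps'_0}\sum_{k=0}^d\ \prod_{i<k}(z_j+\eps_i)
    \int_{\Delta_k(b_j)}e^{\langle y,\alpha'\rangle}dy.
  \]
  Similarly
  $\int_{P'}e^{ch'}=e^{c\eps'_0}\int_{\Delta_d(c)}
  e^{-\langle y,\alpha'\rangle}dy$. One has $\sum b_j-c=r$ and
  $r\eps'_0=\sum_i(r-i)\alpha'_i$. Hence the product of these $n+1$
  expressions is $\int e^{\langle\xi,\alpha'\rangle}d\mu(\xi)$, where
  $\mu$ is the measure for which \eqref{eq:F} reads
  \[
    F(\theta)=\int\chi(\xi+\theta)\,
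    e^{\langle\xi+\theta,\alpha\rangle}d\mu(\xi).
  \]
  Thus the function in parentheses in \eqref{eq:step1} is the sum of the
  $S_r\times S_r$-translates of
  \begin{equation}\label{eq:term}
    \frac{D(\alpha')}{D(\alpha)}\cdot
    \frac{\int e^{\langle\xi,\alpha'\rangle}d\mu(\xi)}
    {\prod_i(\alpha_i-\alpha'_i)}.
  \end{equation}

  It remains to invert the Laplace transform in $\alpha'$. By
  restricting to the fixed points of $X$ we may treat $\alpha_i$ and
  $z_j$ as real numbers. Let $\alpha'$ lie deep inside a Weyl chamber,
  and put $\Lambda=\{i\mid\alpha'_i>0\}$. Then
  \[
    \frac1{\prod_i(\alpha_i-\alpha'_i)}
    =(-1)^{|\Lambda|}\int e^{\langle s,\alpha'-\alpha\rangle}ds,
  \]
  the integral being over the orthant where $s_i<0$ exactly for
  $i\in\Lambda$. So the second fraction in \eqref{eq:term} is the
  Laplace transform of
  \[
    g_\Lambda(\theta)=(-1)^{|\Lambda|}
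    \int_{\{i\,\mid\,\xi_i>\theta_i\}=\Lambda}
    e^{\langle\xi-\theta,\alpha\rangle}d\mu(\xi).
  \]

  The function $g_\Lambda$ is a combination of pushforwards of
  exponential measures on products of simplices and an orthant. It is
  analytic away from the images of those faces whose image is not
  full-dimensional. All edges map parallel to roots. So each such image
  lies in a hyperplane which is parallel to a span of roots and passes
  through a point $c\eps'_{k_0}-\sum b_j\eps'_{k_j}$. This hyperplane is
  orthogonal to the coweight of a $k$-element subset of $\{0,\dots,d\}$
  with $0<k<r$. It contains the origin only if $b_J=k$ or $b_J=k+c$ for
  some $J$, which is excluded for generic $b$. Thus $g_\Lambda$ is
  analytic near the origin. The same argument shows that the origin is a
  regular value of the torus moment map of $X'\times P'$, as was needed
  for \eqref{eq:step1}.

  Now invert all translates of \eqref{eq:term} using one fixed Weyl
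  chamber, and evaluate at the origin. The Weyl group fixes the origin
  and preserves the lattice measure. So the sum over the second factor
  $S_r$ equals the result of inverting the single term \eqref{eq:term}
  in each of the $r!$ chambers. Exactly $\beta(\Lambda)$ chambers give
  the set $\Lambda$, and
  \[
    \frac1{r!}\sum_\Lambda\beta(\Lambda)\,g_\Lambda(\theta)=F(-\theta).
  \]
  Multiplication by $D(\alpha')$ corresponds to the operator
  $D(-\partial_\theta)$. Division by $D(\alpha)$ followed by the sum
  over the first factor $S_r$ is the operator $p$. This proves the
  formula. The last assertion is Remark~\ref{rem:generic}.
\end{proof}

\begin{example}
  For $d=1$ one has $\chi=\frac12$ for $\xi<0$ and $\chi=-\frac12$ for
  $\xi>0$. With $s_+=\max(s,0)$, the part of degree one gives
  \[
    K_1=2c\sum_jb_jz_j-\sum_{i<j}
    \big((b_i+b_j-1)_+^2-(b_i+b_j-1-c)_+^2\big)(z_i+z_j).
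  \]
  Here $z_i+z_j$ is the class of the divisor $\ell_i=\ell_j$. For
  $b=(1,1,1,1)$ we recover $\deg\kappa_1=1$ on $\oM_{0,4}$.
\end{example}

Pushforward does not respect products. Still, $K_l$ is known on all of
$X$, including the unstable locus, and this gives the products of two
classes.

\begin{corollary}\label{cor:pairs}
  For generic $b$ and $i+j=N$, on $\oM_b$ one has
  \[
    \deg\kappa_i\kappa_j=\int_{Q_b}K_i\cdot\cO(1)^{d+j}
    =\frac{(d+j)!}{r!}\dens\Big(D(\alpha)D(-\alpha)
    \int_{X\times P}K_i\,e^{\sum b_kz_k+ch}\Big).
  \]
\end{corollary}

\begin{proof}
  By flatness $\cY\times_{\oM_b}\cY$ is integral. It maps birationally
  onto the closure $\Gamma'\subset Q_b\times Q_b$ of the set of pairs
  $([\ell,x],[\ell,x'])$. By Theorem~\ref{thm:L},
  $\deg\kappa_i\kappa_j$ is the degree of
  $\cO(1)^{d+j}\boxtimes\cO(1)^{d+i}$ on $\Gamma'$. The preimage of
  $\Gamma'$ in $(X\times P)^{\rm s}\times Q_b$ is an open subset of
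  $\Gamma_X\times P$. So pushing forward to the first factor gives the
  first equality. The second follows from \eqref{eq:jk} and
  \eqref{eq:martin}.
\end{proof}

\subsection{Kappa classes on the KSBA space}

A general vector of heights $w=(w_I)$ defines, by its lower convex hull,
a triangulation $\mathcal T(w)$ of the hypersimplex with vertices $e_I$.
Let $\Theta$ be a smooth projective toric variety for the torus
$\mathbb T=(\bC^*)^{\binom nr}$ whose fan refines the resulting
secondary fan. A piecewise polynomial in $w$ defines a class in
$A^*(\Theta)$, see \cite{Bri97}. Here a toric divisor corresponds to the
piecewise linear function equal to $1$ at the generator of its ray and
to $0$ on the other rays.

The functions $[I]$ map $M^\circ$ to $\mathbb T$. Let $S$ be a
resolution of $\oM_b$ on which this map extends to a morphism
$S\to\Theta$.

Order the subsets $I$ by the values at $e_I$ of a general linear
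function $\zeta$. For a maximal simplex $\sigma$ let $\lambda_J$,
$J\in\sigma$, be its barycentric coordinates on the hyperplane
$\sum x_j=r$. For a vertex $I$ of $\sigma$ put
\[
  \sgn_{\sigma,I}(x)=(-1)^{\#\{J\in\sigma\,\mid\,J>I\}}
\]
if $\lambda_J(x)>0$ for all $J<I$ and $\lambda_J(x)<0$ for all $J>I$.
Put $\sgn_{\sigma,I}(x)=0$ otherwise. Finally, consider the
$d$-dimensional simplex
\[
  F_I=\Big\{x\in\bR^n\ \Big|\ \sum x_j=r,\ \ x_i\le b_i\text{ for }
  i\in I,\ \ x_j=b_j\text{ for }j\notin I\Big\}
\]
with its lattice measure, of total mass $c^d/d!$.

\begin{theorem}\label{thm:pp}
  For $b$ outside finitely many hyperplanes, $\kappa_l\in A^l(S)$ is the
  class of the piecewise polynomial
  \[
    w\longmapsto\frac{(d+l)!}{l!}\sum_{\sigma\in\mathcal T(w)}\
    \sum_{I\in\sigma}\ \int_{F_I}\sgn_{\sigma,I}(x)
    \Big(-\sum_{J\in\sigma}\lambda_J(x)\,w_J\Big)^l dx,
  \]
  where $\sigma$ runs over the maximal simplices. For the remaining $b$
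  it is the limit of these classes.
\end{theorem}

\begin{proof}
  By Remark~\ref{rem:generic} it suffices to compute $K_l(S)$ for
  general $b$. Let $\Fl\subset\bP^{n-1}\times\Gr(r,n)$ be the
  tautological $\bP^d$-bundle, and let $T=(\bC^*)^n/\bC^*$. Then $R_m$
  is the weight $mb$ part of $H^0(\Fl,\cO(mc,m))$, so $Q_b=\Fl/\!/_bT$.
  Let $\cZ\subset S\times\Gr(r,n)$ be the closure of the family of
  $T$-orbits over $M^\circ$. The preimage of $\Gamma_S$ in
  $S\times\Fl^{\rm s}$ is an open subset of the $\bP^d$-bundle over
  $\cZ$.

  Give the coordinate functions on $\bC^n$ the weights $t_j$, and put
  $t_I=\langle e_I,t\rangle$. We apply \eqref{eq:jk} and localize on the
  Grassmannian. This shows that $\sum K_l(S)/(d+l)!$ is the density at
  $b$ of the distribution with Laplace transform
  \begin{equation}\label{eq:grass}
    \sum_I e^{t_I}\,m_I\int_{c\Delta_I}e^{\langle v,t\rangle}dv,
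    \qquad m_I=\frac{[\cZ]|_{S\times\{I\}}}{c_{\rm top}(T_I\Gr(r,n))}.
  \end{equation}
  Here $\Delta_I$ is the simplex spanned by the basis vectors indexed by
  $I$.

  By the self-intersection formula, $m_I$ does not change when the
  Grassmannian is replaced by the ambient Pl\"ucker space $\bP$. Let
  $\cZ\tor\subset\Theta\times\bP$ be the closure of the set of points
  $(\gamma,t\gamma)$ with $\gamma\in\mathbb T$, $t\in T$. By
  \cite{KSZ92} this is an equidimensional family of cycles. Its member
  over the fixed point of a cone with triangulation $\mathcal T$ is
  $\sum_{\sigma\in\mathcal T}\Vol(\sigma)[\bP^\sigma]$, where
  $\bP^\sigma$ is the coordinate subspace and $\Vol$ is the normalized
  volume.

  By equidimensionality $[\cZ]$ is the pullback of $[\cZ\tor]$. We
  compute the latter equivariantly for $\mathbb T\times T$. With
  $u_J=t_J-w_J$, we find that $m_I$ is the class of the piecewise
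  function
  \[
    \sum_{\sigma\in\mathcal T(w),\ \sigma\ni I}\
    \frac{\Vol(\sigma)}{\prod_{J\in\sigma\setminus I}(u_I-u_J)},
  \]
  expanded in powers of $w$. The linear function $w_I$ has class zero,
  so in \eqref{eq:grass} we may replace $e^{t_I}$ by $e^{u_I}$. For $t$
  near $\zeta$ and small $w$, integration in the coordinates $\lambda_J$
  gives
  \[
    \frac{\Vol(\sigma)\,e^{u_I}}{\prod_{J\in\sigma\setminus I}(u_I-u_J)}
    =\int\sgn_{\sigma,I}(x)\,
    e^{\langle x,t\rangle-\sum\lambda_J(x)w_J}\,dx.
  \]
  Convolving this measure with the one on $c\Delta_I$ and taking the
  density at $b$ means integrating over $b-c\Delta_I=F_I$. The density
  is continuous at $b$ as long as no $\lambda_J$ vanishes identically on
  $F_I$, which excludes finitely many hyperplanes. The part of degree
  $l$ in $w$ is the stated function. It is continuous across the cones,
  because it was obtained by linear operations from equivariant classes
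  on $\Theta$.
\end{proof}

\begin{remark}
  In \cite{Ale26} the psi classes and the mixed kappa-psi classes are
  expressed, on each chamber, as partial derivatives of the kappa
  classes in the weights. So Theorems~\ref{thm:git} and~\ref{thm:pp}
  compute them as well.
\end{remark}

\section{Campedelli surfaces and other covers}
\label{sec:cam}

If a family of stable varieties is a crepant cover of degree $q$ of a
family of pairs, its kappa classes are $q$ times those of the pairs. So
Section~\ref{sec:arr} applies to all abelian covers of $\bP^d$ with
ample canonical class that are branched in a general hyperplane
arrangement. One takes $b_j=1-1/q_j$, where $q_j$ is the ramification
index along $B_j$.

Suppose that every arrangement parameterized by $M_a$ is lc for the
weight $b$. This is the case for Campedelli surfaces. In \eqref{eq:F},
for small $\theta$, the inequality $\xi_i>0$ can hold only if
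$\sum_{k_j\ge i}b_j>r-i$. The product in front of the integral is then
the class of a locus where all these $\ell_j$ lie in a subspace of
dimension $r-i$. Such arrangements are not lc, so the product vanishes
on the stable locus.

Hence on $M_a$ we may replace $\chi$ by the constant $1/r!$. Then
$r!\,F(\theta)$ becomes
$e^{\langle\theta,\alpha\rangle+\sum b_jz_j}\int_Pe^{ch}$, and
Theorem~\ref{thm:git} reduces to
\[
  \kappa_l=\sum_{i=0}^l\binom{d+l}{d+i}c^{d+i}\,h_i(\eps)
  \Big(\sum_jb_jz_j\Big)^{l-i}.
\]
For $d=2$, $n=7$ and $b_j=c=\frac12$ these are the seven formulas of
\cite[\S6.3]{Ale25}.

\section{Burniat surfaces}
\label{sec:burniat}

Let $\Sigma=\operatorname{Bl}_3\bP^2$, with the torus $\{xyz=1\}$. Let
$g_1,g_2,g_3$ be the characters $x,y,z$. The anticanonical polygon of
$\Sigma$ is the hexagon $H=\sum_i[-\frac12g_i,\frac12g_i]$, with
vertices $\pm g_i$. Take two curves of each of three colors:
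\[
  R_i=\{x_i=1\},\qquad G_i=\{y_i=1\},\qquad B_i=\{z_i=1\}\qquad(i=1,2),
\]
where $x_i,y_i,z_i$ are constant multiples of $x,y,z$. To \emph{mark} a
triple $ijk$ means to require that $R_i,G_j,B_k$ meet, and to blow up
their common point. The marked triples are as follows.
\[
  \begin{array}{c|ccccc}
    K^2 & 6 & 5 & 4\text{ non-nodal} & 4\text{ nodal} & 3\\ \hline
    \text{triples} & \text{none} & 111 & 111,\,222 & 111,\,122
        & 211,\,121,\,112
  \end{array}
\]
Let $Y$ be the resulting surface, and let $D$ be the toric boundary plus
the strict transforms of the six curves. A Burniat surface of degree
$K^2$ is a $\bZ_2^2$-cover of $(Y,\frac12D)$. As in \cite{Ale25}, we
compute the kappa classes of the labeled pairs, so
$L=K_{\cY/S}+\frac12\cD$.

The families below are modeled on those of Alexeev-Pardini \cite{AP26}
and Alexeev-Hu \cite{AH23}. We verify their stability for all five cases
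at once.

\subsection{The toric family}

The functions $x_1,x_2,y_1,y_2,z_1,z_2$ are coordinates on $(\bC^*)^6$.
Let $T$ be the subtorus given by $x_iy_jz_k=1$ for all marked triples.
It has dimension $K^2$. The configurations are parameterized by the
quotient $\overline T$ of $T$ by the torus of $\Sigma$.

Define $\pi\colon\bR^6\to\bR H$ by
$\pi(u)=(u_1+u_2)g_1+(u_3+u_4)g_2+(u_5+u_6)g_3$. Let $\Pi$ be the image
of $[-\frac12,\frac12]^6\cap\pi^{-1}(H)$ in the character space of $T$,
and let $\Pi_\xi$ be its fiber over $\xi\in H$.

Choose a smooth projective toric variety $S\tor\supset\overline T$ whose
fan refines the normal fans of all the $\Pi_\xi$. For $K^2=6$ let
$C_1,\dots,C_6\subset S\tor$ be the closures of the images of the
coordinate subgroups. In the nodal case with $K^2=4$ let $C_0$ be the
closure of the subgroup $y_1=y_2$. We include the rays of these
subgroups in the fan. Then the curves $C_j$ are smooth with trivial
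normal bundles.

Let $\cY\tor\to S\tor$ be the toric variety for the common refinement of
the normal fan of $\Pi$ and the preimage of the fan of $S\tor$. Let $A$
be the nef class on it given by $\Pi$. After base change by a power map
of $\overline T$ and normalization, the family is flat with reduced
fibers \cite{AK00}. This finite base change commutes with the blowups
below and is injective on Chow groups, so we suppress it. One has
\begin{equation}\label{eq:tau}
  \tau_l:=f_*A^{l+2}=\frac{(l+2)!}{l!}\int_H[\Pi_\xi]^l\,d\xi,
\end{equation}
where $[\Pi_\xi]$ is the nef divisor class of the polytope $\Pi_\xi$.
Indeed, $\vol(\Pi+\Pi')=\int_H\vol(\Pi_\xi+\Pi')\,d\xi$ for the polytope
$\Pi'$ of any ample class on $S\tor$. Ample classes generate
$A^*(S\tor)$, so \eqref{eq:tau} follows by Poincar\'e duality.

\begin{lemma}\label{lem:toric}
  On $\cY\tor$ one has $2L=A$. Moreover:
  \begin{enumerate}
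  \item A limit of points where three colors meet lies in the open orbit
    of a component whose polygon contains a unit parallelogram.
  \item If five of the curves meet the open orbit of a component, then
    the fiber is $\Sigma$.
  \item The fibers are slc, except at the points of open orbits that lie
    on five or six of the curves.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Phi$ be the product of $t^{1/2}-t^{-1/2}$ over the six
  coordinates $t$. For $u\in\Pi$ regard
  $t^u(\dlog x\wedge\dlog y)^2/\Phi$ as a $\bQ$-section of $2L$. It has
  no zero or pole along the six curves. Along a horizontal toric divisor
  $\Phi$ has a double pole, which cancels that of the numerator. Along a
  vertical toric divisor with valuation $v$, the order of $\Phi$ is the
  minimum of $v$ on the cube. This equals its minimum on $\Pi$, because
  the latter is attained over the interior of $H$. So our section has
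  the same divisor as the section $t^u$ of $A$, and $2L=A$.

  Now restrict to a curve germ with general point in $\overline T$. The
  Newton polyhedron of $\Phi$ subdivides $2H$ into cells. The components
  of the special fiber correspond to the two-dimensional intersections
  of the cells with $H$. A cell is a sum of six terms, one for each
  curve. The term is the segment $[-\frac12g_i,\frac12g_i]$ if the curve
  meets the corresponding orbit, and one of its endpoints otherwise.

  A cell with segments of all three colors contains a hexagon
  $H+\frac12(\pm g_1\pm g_2\pm g_3)$. The center of this hexagon is $0$
  or a vertex of $H$, so it meets $H$ in all of $H$ or in a unit
  parallelogram. With five segments, two of the signs are free and the
  center can be taken to be $0$. This proves (1) and (2).

  A monomial valuation $v$ has log discrepancy
  $\frac12(\min_\Pi v-\min_{\rm cube}v)\ge0$ for the pair
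  $(\cY,\cY_0+\frac12\cD)$. Take a toroidal resolution on which the six
  coordinates extend to maps to $\bP^1$. The crepant boundary on it is
  at most the toroidal boundary plus one half of the six divisors
  $\{t=1\}$. By inversion of adjunction, it is enough to test log
  canonicity of the latter on the orbits of the special fiber. An orbit
  of dimension at most one meets divisors of at most one color, so it is
  lc. On a two-dimensional orbit, curves of one color are equal or
  disjoint, and curves of different colors are transversal. This is lc
  unless five curves meet. In that case the cell contains $H$, so the
  orbit is already present on $\cY_0$. This proves (3).
\end{proof}

By (1), each marked triple gives a section of $\cY\tor\to S\tor$
contained in the open orbits. For $K^2=6$, the closure of the $j$-th
coordinate subgroup of $T$ likewise gives a section $\gamma_j$ over
$C_j$. Along all these sections the relative tangent bundle is
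trivialized by the torus action.

\subsection{The stable family}

We modify the toric family in three steps, always replacing $\cD$ by its
strict transform.
\begin{enumerate}
\item[(a)] Blow up $1\in S\tor$, with exceptional divisor $e$. Make the
  base change and blow up the preimage of $1\in T$. This center has
  codimension $3$ and lies on six of the divisors, so $2L$ changes by
  $-2E$.
\item[(b)] If $K^2=6$, blow up the now disjoint curves $C_j$, with
  exceptional divisors $e_j$. Make the base change and blow up the
  preimages of the strict transforms of the $\gamma_j$. Each lies on
  five of the divisors, so $2L$ changes by $-E$.
\item[(c)] If $K^2\le5$, blow up the marked sections one after another.
  Each changes $2L$ by $-E$.
\end{enumerate}
Here $E$ is the exceptional divisor in the total space at each step.
Denote the result by $\cY\to S$.

\begin{lemma}\label{lem:stable}
  The fibers of $(\cY,\frac12\cD)\to S$ are slc, and $L$ is nef on them.
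\end{lemma}

\begin{proof}
  Step (a) replaces the only sixfold point by a plane with six
  nonconcurrent lines, on which $2L=\cO(2)$. At most two of the lines
  meet at any point of the double curve. On the other component
  $2L=-K_\Sigma-2E\sim R_1+G_1+B_1+E$. It has degrees $0,0,0,2$ on these
  curves, so it is nef. After (a) the only non-slc points are the
  fivefold points, and each lies on $\Sigma$ or on this plane.

  Let $K^2=6$. The fivefold points form the curves $\gamma_j$, and each
  fiber has at most one. Step (b) replaces it by a plane with five
  nonconcurrent lines and $2L=\cO(1)$. The classes $-K_\Sigma-E$ and
  $\cO(2)-E$ are nef.

  Let $K^2\le5$. At an lc point, step (c) keeps the fiber lc, since the
  new boundary is the crepant pullback minus $\frac12E$. At a fivefold
  point two colors are doubled, so all marked points are at this point.
  Then the sixth curve occurs in no marked triple. This leaves two cases.
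  \begin{itemize}
  \item For $K^2=5$, the blowup gives a normal crossing boundary in
    which the exceptional curve has coefficient $1$.
  \item In the nodal case with $K^2=4$, we blow up the point and then
    the direction of $R_1$. The boundary is again normal crossing. The
    $(-2)$-curve and the two doubled curves have coefficient $1$, and
    $R_1$ has coefficient $\frac12$.
  \end{itemize}
  Two marked triples involve at least five curves, so marked points do
  not collide anywhere else. Thus all fibers are slc.

  It remains to check nefness after (c). On the plane we blow up at most
  two points, possibly infinitely near, or the vertices of a triangle.
  Conics cut these out. On a toric component with one marked point, the
  parallelogram of Lemma~\ref{lem:toric} gives sections that cut out
  this point in the open orbit. The class $2L$ is unchanged on the
  boundary curves, so it is nef. A toric component with several marked
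  points is $\Sigma$. This surface is cut out by quadrics in $\bP^6$,
  and all its lines are in the boundary. So hyperplanes cut out any
  length two subscheme of the torus. For three points, $2L$ is the sum
  of $R_1,G_1,B_1$ and the three exceptional curves, and it has degree
  $0$ or $1$ on each of them.
\end{proof}

By Section~\ref{sec:gen}, the relative canonical model of $\cY$ is a
stable family over $S$, and its kappa classes can be computed on $\cY$.

\subsection{Kappa classes}

Put $\eta=[\Pi_0]$. For $K^2=6$ let $\phi_j\in A^2(S)$ be the class of a
fiber of $e_j\to C_j$. In the nodal case with $K^2=4$ let $C=C_0-e$ be
the strict transform of $C_0$. In the other cases put $C=0$.

\begin{theorem}\label{thm:burniat}
  One has $\kappa_0=K^2/4$. For $l\ge1$ and $K^2=6$,
  \[
    2^{l+2}\kappa_l=\tau_l+2^{l+2}(-e)^l+
    \sum_{j=1}^6\Big((-e_j)^l+l\,\phi_j(-e_j)^{l-2}\Big),
  \]
  where the terms with $\phi_j$ are omitted for $l=1$. For $l\ge1$ and
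  $K^2\le5$,
  \[
    2^{l+2}\kappa_l=\tau_l+2^{l+2}(-e)^l-(6-K^2)
    \sum_{j=2}^{l+2}\binom{l+2}j(\eta-2e)^{l+2-j}\,h_{j-2}(e,e-C).
  \]
  The top classes have the following degrees.
  \[
    \begin{array}{c|ccccc}
      K^2 & 6 & 5 & 4\text{ non-nodal} & 4\text{ nodal} & 3\\ \hline
      \deg\kappa_{K^2-2} & 259/32 & 45/8 & 15/4 & 31/8 & 19/8
    \end{array}
  \]
\end{theorem}

\begin{proof}
  We start from \eqref{eq:tau} and apply \eqref{eq:blowup} at each step.

  In (a) the center is isomorphic to $e$, its conormal roots are
  $(0,0,-e)$, and $A$ is trivial on it. This adds $2^{l+2}(-e)^l$.

  In (b) the center is isomorphic to $e_j$. Let $\phi\in A^1(e_j)$ be
  the fiber class. One has $A\cdot\gamma_j=1$. So after (a) the class
  $2L$ has degree $-1$ on $\gamma_j$, and the relative tangent bundle
  there is $\cO(-1)^{\oplus2}$. Thus $2L$ restricts to $-\phi$ on the
  center, and the conormal roots are $(\phi,\phi,-e_j)$. Since
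  $\phi^2=0$, we subtract the pushforward from $e_j$ of
  $(-e_j)^{l-1}-l\phi(-e_j)^{l-2}$.

  In (c), the restriction of $A$ to a marked section is given by the
  projection of $\Pi$ to the character space of this section. The points
  $(u,-u,v,-v,w,-w)$ of the cube lie over $0\in H$, and they already
  have the same projection as the whole cube. So the restriction is
  $\eta$. After (a), the class $2L$ restricts to $\eta-2e$ and the
  conormal roots are $(e,e)$.

  The sections are disjoint, except in the nodal case with $K^2=4$.
  There they lie on the divisor $R_1$ and meet along $C$. Their union
  has local ideal $(s,t(t-t_0))$, where $s,t$ are fiber coordinates and
  $t_0$ is an equation of $C$. This ideal pulls back to the ideal of the
  sum of the two exceptional divisors. So we may apply \eqref{eq:blowup}
  to the union, whose conormal roots on each section are $(e,e-C)$. This
  proves both formulas.

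  In the top degree $(-e)^l=-1$. For $K^2=6$ one has $e_j^4=-3$ and
  $\phi_je_j^2=1$, so each $j$ contributes $1$. In the other four cases,
  by Lemma~\ref{lem:volumes}, the last sum equals $34$, $25$, $13$ and
  $5$ respectively. So $2^{K^2}\deg\kappa_{K^2-2}$ equals
  \begin{gather*}
    576-64+6=518,\qquad 246-32-34=180,\qquad 126-16-2\cdot25=60,\\
    104-16-2\cdot13=62,\qquad 42-8-3\cdot5=19. \qedhere
  \end{gather*}
\end{proof}

\begin{lemma}\label{lem:volumes}
  In the five cases, $\deg\tau_{K^2-2}=(K^2)!\vol\Pi$ equals $576$,
  $246$, $126$, $104$ and $42$. In the last four cases one has,
  respectively,
  \[
    \eta^3=6;\qquad \eta^2=6;\qquad
    \eta^2=4,\ \ \eta C_0=1,\ \ C_0^2=0;\qquad \deg\eta=3.
  \]
\end{lemma}

\begin{proof}
  For $K^2=6$, the polytope $\Pi$ is the part of the cube where the sums
  $u_1+u_2$, $u_3+u_4$, $u_5+u_6$ differ by at most $1$.
  Inclusion-exclusion gives the volume
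  $1-\frac6{24}+\frac6{120}=\frac45$.

  Cut $H$ into six triangles, and on each write $\xi=av+a'v'$ with
  $v,v'$ adjacent vertices. The area of $H\cap(H+\xi)$ is
  $q=3-2a-2a'+aa'$. The unit $3$-cube projects onto $H$ with density
  $1-a-a'$.

  For $K^2=5$, the polytope $\Pi$ consists of pairs of a point of $H$
  and a point of the $3$-cube whose images add up to a point of $H$. Its
  volume is $\int_H(1-a-a')\,q=\frac{41}{20}$, and $\Pi_0$ is the cube.

  In the non-nodal case
  $\Pi=\{(\xi,\xi')\in H^2\mid\xi+\xi'\in H\}$. Its volume is
  $\int_Hq=\frac{21}4$, and $\Pi_0=H$.

  In the nodal case with $K^2=4$, write $\xi=sg_1+tg_2$. In the
  exponents of $x_2/x_1$ and $y_2/y_1$, the fiber $\Pi_\xi$ is a
  $1\times(2-|t|)$ rectangle with two corners cut off. These are
  isosceles right triangles with legs $(|s-\frac t2|-\frac{|t|}2)_+$.
  The volume is $\frac{14}3-\frac13=\frac{13}3$, and $\Pi_0$ is a
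  $1\times2$ rectangle.

  For $K^2=3$, the fiber $\Pi_\xi$ is a segment of length $3-a-a'$, and
  the volume is $7$.
\end{proof}

\begin{remark}\label{rem:47}
  In the non-nodal case one can take $S\tor=\Sigma$. Then
  $\eta=-K_\Sigma$ and $\tau_1=14\eta$, so the theorem gives
  $\kappa_0=1$ and $\kappa_1=-K_\Sigma$. These agree with
  \cite[\S5.3]{Ale25}, as does $\tau_2=126$. The value
  $\kappa_2=\frac{47}4$ given there cannot be right. Since $L$ and
  $f^*\kappa_1$ are nef, the Hodge index inequality
  \[
    L^4\cdot\big(L^2\cdot f^*\kappa_1^2\big)\le
    \big(L^3\cdot f^*\kappa_1\big)^2
  \]
  gives $6\kappa_2\le36$.
\end{remark}

\begin{thebibliography}{LPST20}

\bibitem[AK00]{AK00} D.~Abramovich and K.~Karu, \emph{Weak semistable
    reduction in characteristic 0}, Invent. Math. \textbf{139} (2000),
  241--273.

\bibitem[Ale08]{Ale08} V.~Alexeev, \emph{Weighted grassmannians and
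    stable hyperplane arrangements}, arXiv:0806.0881.

\bibitem[Ale25]{Ale25} V.~Alexeev, \emph{Kappa classes on KSBA spaces},
  Moduli \textbf{2} (2025), e4. Statements are quoted from
  arXiv:2309.14842.

\bibitem[Ale26]{Ale26} V.~Alexeev, \emph{Tautological classes on KSBA
    spaces}, arXiv:2607.19251.

\bibitem[AH23]{AH23} V.~Alexeev and X.~Hu, \emph{Explicit
    compactifications of moduli spaces of secondary Burniat surfaces},
  preprint, 2023.

\bibitem[AP26]{AP26} V.~Alexeev and R.~Pardini, \emph{Explicit
    compactifications of moduli spaces of Campedelli and Burniat
    surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{27}
  (2026), 445--490.

\bibitem[Bri97]{Bri97} M.~Brion, \emph{Equivariant Chow groups for torus
    actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[Bri03]{Bri03} M.~Brion, \emph{Group completions via Hilbert
    schemes}, J. Algebraic Geom. \textbf{12} (2003), 605--626.

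\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed.,
  Springer, 1998.

\bibitem[HKT06]{HKT06} P.~Hacking, S.~Keel and J.~Tevelev,
  \emph{Compactification of the moduli space of hyperplane
    arrangements}, J. Algebraic Geom. \textbf{15} (2006), 657--680.

\bibitem[Han26]{Han26} B.~Han, \emph{Kappa classes on the KSBA space of
    stable toric pairs}, arXiv:2611.08337.

\bibitem[JK95]{JK95} L.~Jeffrey and F.~Kirwan, \emph{Localization for
    nonabelian group actions}, Topology \textbf{34} (1995), 291--327.

\bibitem[Kap93]{Kap93} M.~Kapranov, \emph{Chow quotients of
    Grassmannians I}, Adv. Soviet Math. \textbf{16} (1993), Part 2,
  29--110.

\bibitem[KSZ92]{KSZ92} M.~Kapranov, B.~Sturmfels and A.~Zelevinsky,
  \emph{Chow polytopes and general resultants}, Duke Math. J.
  \textbf{67} (1992), 189--218.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of
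    general type}, Cambridge University Press, 2023.

\bibitem[Laf03]{Laf03} L.~Lafforgue, \emph{Chirurgie des
    grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem[LPST20]{LPST20} M.~Lee, A.~Patel, H.~Spink and D.~Tseng,
  \emph{Orbits in $(\mathbb P^r)^n$ and equivariant quantum cohomology},
  Adv. Math. \textbf{362} (2020).

\bibitem[Mad14]{Mad14} Z.~Maddock, \emph{A ratio of integration between
    quotients in geometric invariant theory}, Transform. Groups
  \textbf{19} (2014); arXiv:1210.4253.

\bibitem[Mar00]{Mar00} S.~Martin, \emph{Symplectic quotients by a
    nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem[Sch20]{Sch20} N.~Schock, \emph{Intersection theory of the
    stable pair compactification of the moduli space of six lines in the
    plane}, arXiv:2009.06056.

\end{thebibliography}

\end{document}
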